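\documentclass[10pt,journal,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Lc}{\boldsymbol{L}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\dv}{\boldsymbol{d}}
\newcommand{\FF}{\mathbb{F}}

\title{Coded Caching with Shared Caches:\\ Exact Limits without Uncoded Prefetching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider coded caching with $K$ users and $\Lambda$ shared caches that are filled before the user-to-cache association is known. Under uncoded prefetching, the optimal delivery time is known for every association profile. We remove this assumption. For large libraries we prove a converse that holds for arbitrary, possibly nonlinear, placement, and we construct linear schemes that meet it exactly. They do so at every memory size when at most three caches are occupied, and when each cache serves at least as many users as all less populated caches together. For other profiles they meet it on explicit memory ranges. It follows that uncoded prefetching is in general suboptimal, however large the library is. If the cache loads are distinct, it is optimal only on the first and last segments of the tradeoff. For the uniform profile with many caches, we show that Shannon-type inequalities can prove its optimality only if each cache holds at least half of the library.
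\end{abstract}

\section{Introduction and System Model}
A server holds $N$ independent, uniformly distributed files $W^1,\dots,W^N$ of equal size, which we take as the unit. An error-free broadcast link connects it to $K\le N$ users, who are assisted by $\Lambda$ caches of size $M=\gamma N$.

\paragraph{Cache placement phase}
Cache $\lambda$ stores $Z_\lambda$, an \emph{arbitrary} function of the library. The placement depends neither on the demands nor on which users will be attached to which cache.

\paragraph{User-to-cache association}
The users are then partitioned into sets $\Uc=(\Uc_1,\dots,\Uc_\Lambda)$, and those in $\Uc_\lambda$ can read $Z_\lambda$. The \emph{profile} $\Lc=(L_1,\dots,L_\Lambda)$ lists the loads $|\Uc_\lambda|$ in non-increasing order. A cache is \emph{occupied} if its load is positive.

\paragraph{Content delivery}
User $k$ asks for $W^{d_k}$. Knowing $\Uc$ and $\dv\in[N]^K$, the server broadcasts a function $X_{\Uc,\dv}$ of the library. Each user must recover its file from this message and its cache.

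\paragraph{Performance measure}
A delay $T$ is achievable for $\Lc$ if one placement serves all demands, and all associations with profile $\Lc$, with messages of size at most $T$. The error probability must vanish as the file size grows. We write $T^*(\Lc,\gamma)$ for the infimum of such $T$. By memory sharing it is convex in $\gamma$.

\paragraph{Context and related work}
Coded caching was introduced in \cite{MN}, and its optimality under uncoded placement was shown in \cite{WTP,YMAexact}. Parrinello, \"Unsal and Elia \cite{PUE} extended this to shared caches. They proved that the optimal delay with uncoded placement, which we call $T_u(\Lc,\gamma)$, is the linear interpolation of
\begin{equation}\label{eq:Tu}
T_u\Big(\Lc,\frac t\Lambda\Big)=\sum_{r=1}^{\Lambda}L_r\frac{\binom{\Lambda-r}{t}}{\binom{\Lambda}{t}},\qquad t=0,\dots,\Lambda .
\end{equation}
We ask whether \eqref{eq:Tu} is the true limit, and what the limit is when it is not.

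With one user per cache, coded placement is known to help for small libraries \cite{CFL,TC,GV}. For large libraries, Yu, Maddah-Ali and Avestimehr \cite{YMA2} showed that uncoded placement is within a factor of $2$ of the optimum. They also showed that it is optimal as $N\to\infty$ when $t\le1$ or $t\ge(\Lambda-3)/2$. With shared caches, coded placement is known to help when the association is available at placement time \cite{IZY}. It also helps in the hotplug model, where every load is $0$ or $1$ \cite{MT,Tun}. We know of no earlier exact characterization for unequal positive loads on three or more caches with unrestricted, association-oblivious placement.

Our two converse bounds are load-weighted forms of the arguments behind \cite[Theorems 2 and 4]{YMA2}; see also \cite{WBW}. Our simplest placements are MDS placements, as in \cite{MT}. The main one uses a space of bilinear forms related to product-matrix codes \cite{RSK} and to Kalai's hyperconnectivity matroid \cite{Kalai}. Serving one user inside the transmission of another is the piggybacking idea of \cite{BWT}. The Shannon outer bound \cite{Yeung} was computed for small caching systems in \cite{Tian}, and for three files and three users it lies below the best linear codes \cite{CX}. Limiting a proof method by an explicit polymatroid is an idea of Csirmaz \cite{Csirmaz}.

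\paragraph*{Paper outline}
Section~\ref{sec:results} states the results. Section~\ref{sec:converse} proves the converse, and Section~\ref{sec:scheme} gives the schemes and an example. Section~\ref{sec:shannon} treats the uniform profile, and Section~\ref{sec:concl} concludes.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$, and put
\[
\mu=1-\gamma,\qquad K_r=L_1+\dots+L_r .
\]
The symbols $W^D$ and $Z_A$ denote collections of files and of caches. Once an association is fixed, the caches are numbered so that cache $r$ has load $L_r$. With $P$ the least common multiple of the positive loads, let
\[
N_0=\max\{K(1+\Lambda^2),\,3(L_1+P)\}.
\]

\section{Main Results}\label{sec:results}
Define
\begin{equation}\label{eq:Tc}
T_c=\sum_{r=1}^{\Lambda}L_r(1-r\gamma)^+ .
\end{equation}
For each $n\ge2$ with $L_n>0$, let $T_n$ be the solution $T$ of the linear equation
\begin{equation}\label{eq:Tn}
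\sum_{r=1}^{n}\frac{K_r\mu-(r-1)T}{L_r}=1 .
\end{equation}

\begin{theorem}\label{thm:exact}
Let $N\ge N_0$. For every profile and every $\gamma$,
\begin{equation}\label{eq:main}
T^*(\Lc,\gamma)\ \ge\ \max\{T_c,\,T_2,\,T_3,\dots\}.
\end{equation}
Equality holds, and is attained by linear schemes, in each of the following cases.
\begin{itemize}
\item[(a)] At most three caches are occupied, and $\gamma$ is arbitrary.
\item[(b)] $L_r\ge\sum_{k>r}L_k$ for all $r$, and $\gamma$ is arbitrary. Then $T^*=T_c$.
\item[(c)] The profile is arbitrary, and either $\gamma\le1/\Lambda$ or $\gamma\ge1-1/\lceil K/L_1\rceil$. Then $T^*=T_c$.
\item[(d)] For some $n$ we have $T_n\ge L_1\mu$, and either
\begin{align*}
&K_n=K\quad\text{and}\quad (n-1)T_n\le K\mu,\qquad\text{or}\\
&K_n<K\quad\text{and}\quad K\mu\le nT_n\le(K_n+L_n)\mu .
\end{align*}
Then $T^*=T_n$.
\end{itemize}
\end{theorem}

Case (d) covers any number $n$ of nearly equally loaded caches, accompanied by any number of light caches of small total load. There the optimal delay is a nonlinear function of the loads, whereas \eqref{eq:Tu} is linear in them.

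Case (c) shows when the other caches cause no extra delay at all. With coded placement, the delay $L_1\mu$ of the busiest cache alone is reached as soon as $\mu\le1/\lceil K/L_1\rceil$. With uncoded placement and $L_2>0$, it requires $\mu\le1/\Lambda$. For example, take $L_r=2^{\Lambda-r}$ and $\gamma=1/2$. Then $T^*=L_1/2$, while $T_u/L_1\to2/3$ as $\Lambda\to\infty$.

The next result shows that a strict gain is typical.

\begin{theorem}\label{thm:strict}
Let $\Lambda\ge3$ and $N\ge K$.
\begin{itemize}
\item[(i)] If the loads are distinct, then $T^*<T_u$ for all $\frac1\Lambda<\gamma<1-\frac1\Lambda$.
\item[(ii)] If the profile is not uniform and $L_2>0$, then $T^*<T_u$ for all $1-\frac2\Lambda<\gamma<1-\frac1\Lambda$.
\end{itemize}
\end{theorem}

\begin{corollary}
Let $\Lambda\ge3$ and $N\ge N_0$, and let the loads be distinct. Uncoded prefetching is optimal if and only if $\gamma\le1/\Lambda$ or $\gamma\ge1-1/\Lambda$.
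\end{corollary}
\begin{proof}
On these two ranges $T_u=T_c$, so \eqref{eq:main} applies. Between them, use Theorem~\ref{thm:strict}(i).
\end{proof}

\begin{remark}
Up to an $O(1/N)$ term, the proof of \eqref{eq:main} does not use the obliviousness of the placement. In cases (a)--(d), knowing the association in advance is therefore of no use as $N\to\infty$, provided the caches have equal size.
\end{remark}

By Theorem~\ref{thm:strict}(ii), the uniform profile $\Lc=(\ell,\dots,\ell)$ is the only one with two or more occupied caches for which \eqref{eq:Tu} can be optimal at every $\gamma$. For this profile, $T_u\to\ell\mu/\gamma$ as $\Lambda\to\infty$. If $\gamma\ge1/2$, then $T_u$ is optimal as $N\to\infty$. This follows from the Shannon-type converse \cite[Theorem 4]{YMA2}, applied to groups of $\ell$ files. We show that $1/2$ is the exact limit of such proofs.

The \emph{Shannon bound} $T_{\rm Sh}$ is the least $T$ for which there is a monotone submodular set function $h$ on the symbols $W^n$, $Z_\lambda$, $X_{\Uc,\dv}$ such that
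\begin{equation}\label{eq:sh}
\begin{gathered}
h(W^D)=|D|\ \text{ for } D\subseteq[N],\qquad h(\text{all symbols})=N,\\
h(Z_\lambda)\le M,\qquad h(X_{\Uc,\dv})\le T,\\
h(Z_\lambda,X_{\Uc,\dv},W^{d_k})=h(Z_\lambda,X_{\Uc,\dv})\ \text{ for }k\in\Uc_\lambda .
\end{gathered}
\end{equation}
No converse obtained from Shannon-type inequalities among these variables, with or without symmetrization, can exceed $T_{\rm Sh}$.

\begin{theorem}\label{thm:shannon}
For each $0<\gamma<1/2$ there is $\rho<\mu/\gamma$ such that $T_{\rm Sh}\le L_1\rho$ for all $\Lambda$, $N$ and $\Lc$. In particular, for uniform profiles with $\Lambda$ large, $T_{\rm Sh}/T_u$ is bounded away from $1$, uniformly in $N$.
\end{theorem}

\section{Information Theoretic Converse}\label{sec:converse}
This section proves \eqref{eq:main}. Let $h$ and $I$ denote entropy and mutual information in units of one file. Fano's inequality is used a number of times that does not depend on the file size, so we omit its vanishing terms. By time sharing over all relabelings of files and caches, we may assume that $h(Z_A,W^D)$ depends only on $|A|$ and $|D|$.

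The files are independent. Hence, by this symmetry, $I(Z_A;W^{D'}\mid W^D)$ is a convex function of $|D'|$ for $D'$ disjoint from $D$. Put $\iota=I(Z_1;W^{[L_1]})/L_1$. Convexity gives $\iota\le\gamma$ and, for every cache $\lambda$,
\begin{align}
I(Z_\lambda;W^D)&\le\iota|D| &&\text{if }|D|\le L_1,\label{eq:small}\\
h(Z_\lambda\mid W^D)&\le M-\iota|D| &&\text{if }|D|\ge L_1.\label{eq:large}
\end{align}

\paragraph*{The bound $T_c$}
Let the users of the caches $1,2,\dots$ request disjoint sets $D_1,D_2,\dots$ of files, with $|D_r|=L_r$, and let $X$ be the message. Write $D_{<r}=D_1\cup\dots\cup D_{r-1}$. Since $(X,Z_r)$ determines $W^{D_r}$,
\begin{multline*}
h(X\mid Z_{[r-1]},W^{D_{<r}})\ge h(W^{D_r}\mid Z_{[r]},W^{D_{<r}})\\+h(X\mid Z_{[r]},W^{D_{<r+1}}).
\end{multline*}
For $r\ge2$, convexity and \eqref{eq:large} give
\begin{align*}
I(Z_{[r]};W^{D_r}\mid W^{D_{<r}})&\le\frac{L_r\,h(Z_{[r]}\mid W^{D_{<r}})}{N-K_{r-1}}\\
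&\le rL_r\frac{M-\iota K_{r-1}}{N-K_{r-1}} .
\end{align*}
Summing over $r\le n$, for any $n\le\Lambda$, we obtain
\[
T\ge L_1(1-\iota)+\sum_{r=2}^nL_r\Big(1-r\frac{M-\iota K_{r-1}}{N-K_{r-1}}\Big).
\]
The coefficient of $\iota$ is at most $-L_1+L_1\Lambda^2K/(N-K)\le0$. We may therefore replace $\iota$ by $\gamma$, which gives $T\ge\sum_{r\le n}L_r(1-r\gamma)$. Maximizing over $n$ yields $T\ge T_c$.

\paragraph*{The bound $T_n$}
Let $N'$ be the largest multiple of $P$ not exceeding $N-L_1$, and let $D=[N-N']$. Then $|D|\ge L_1$ and $N'\ge2|D|$.

For $2\le s\le n$, form a collection $Y_s$ of $N'/L_s$ messages. Across these messages, the users of cache $s$ request each file outside $D$ once. In each of them, the users of every other cache $r$ request the files $1,\dots,L_r$. For a message $X$ in $Y_s$ and $r\ne s$, decodability and \eqref{eq:small} give
\begin{align}
h(X\mid Z_r,W^D)&\le h(X\mid Z_r)-h(W^{[L_r]}\mid Z_r)\nonumber\\
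&\le T-L_r(1-\iota).\label{eq:passive}
\end{align}

Put $G_r=(Y_{r+1},\dots,Y_n)$, so that $G_n$ is empty, and let $h_D$ denote entropy conditioned on $W^D$. The pair $(Z_r,Y_r)$ determines all files outside $D$. Submodularity therefore gives, for $2\le r\le n$,
\[
h_D(Z_r,G_r)+h_D(G_{r-1})\ge N'+h_D(G_r).
\]
Sum these inequalities and use $h_D(G_1)\le h_D(Z_1,G_1)$. Together with \eqref{eq:large} and \eqref{eq:passive}, this gives
\begin{align*}
(n-1)N'&\le\sum_{r=1}^nh_D(Z_r,G_r)\\
&\le n(M-\iota|D|)\\
&\quad+N'\sum_{s=2}^n\frac{(s-1)T-K_{s-1}(1-\iota)}{L_s}.
\end{align*}
Since $K_{s-1}/L_s\ge s-1$, the coefficient of $\iota$ is at least $N'n/2-n|D|\ge0$. Replace $\iota$ by $\gamma$, note that $M-\gamma|D|=\gamma N'$, and divide by $N'$. The result is
\[
\sum_{s=1}^n\frac{K_s\mu-(s-1)T}{L_s}\le1 ,
\]
that is, $T\ge T_n$. \qed

\section{Coded Caching Schemes}\label{sec:scheme}
The delivery in \cite{PUE} leaves positions of its XORs empty when the loads differ. The placements below give each user a choice among many sets of missing symbols, so that the server can fill these positions after the association is revealed.

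\subsection{Cache Placement Phase}
Let $\FF$ be a finite field with at least $2\Lambda$ elements. A \emph{block} is a vector space $V$ with subspaces $U_1,\dots,U_\Lambda$. The corresponding part of file $n$ is a uniformly random linear functional $W^n$ on $V$, and cache $\lambda$ stores its restriction to $U_\lambda$, for every $n$. A user of cache $j$ recovers this part once it learns $W^n$ on a set of vectors spanning $V/U_j$. We call these vectors \emph{symbols}.

Files are divided into copies of several blocks. A block has \emph{weight} $w$ if a file of $F$ field elements contains $wF$ copies of it. All weights will be rational, and $F$ is chosen to clear denominators. Other values of $\gamma$ follow by memory sharing.

For $m\le\Lambda$, take Vandermonde vectors $e_1,\dots,e_\Lambda$ and $z_1,\dots,z_{m-1}$ in $E=\FF^m$, so that any $m$ of them are independent. We use three blocks.
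\begin{itemize}
\item $\mathsf A_m$: $V=E$ and $U_\lambda=\operatorname{span}(e_\lambda)$.
\item $\mathsf H_m$: $V=E^*$ and $U_\lambda=\{f:f(e_\lambda)=0\}$.
\item $\mathsf R_{m,n}$, for $1\le n<m$: let $E_0=\operatorname{span}(z_1,\dots,z_n)$. Then $V$ consists of the bilinear forms $\beta:E\times E_0\to\FF$ with $\beta(z,z)=0$ for all $z\in E_0$, and $U_\lambda=\{\beta:\beta(e_\lambda,\cdot)=0\}$.
\end{itemize}

\begin{lemma}\label{lem:blocks}
Let $S$ be any set of $m$ caches, let $j\in S$, and let $(f_k)_{k\in S}$ be the basis dual to $(e_k)_{k\in S}$.
\begin{itemize}
\item[(i)] In $\mathsf H_m$, the symbol $f_j$ spans $V/U_j$ and lies in $U_l$ for all $l\in S\setminus\{j\}$.
\item[(ii)] In $\mathsf R_{m,n}$ we have $\dim V=\sum_{r=1}^m\min\{n,m-r\}$ and $\dim V/U_j=n$. For $k\in S\setminus\{j\}$, the symbol
\[
\beta_{jk}(x,z)=f_j(x)f_k(z)-f_k(x)f_j(z)
\]
lies in $U_l$ for all $l\in S\setminus\{j,k\}$. Any $n$ of these symbols span $V/U_j$.
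\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is immediate. In (ii), $\dim V=\binom n2+(m-n)n$, which equals the stated sum, and clearly $\beta_{jk}(e_l,\cdot)=0$.

The map $\beta\mapsto\beta(e_j,\cdot)$ embeds $V/U_j$ in $E_0^*$, and it sends $\beta_{jk}$ to $f_k|_{E_0}$. Suppose that $n$ of the $f_k$ vanish at some $z\in E_0$. Then $z$ lies in the span of the other $m-n$ vectors $e_l$, $l\in S$. These are independent of $z_1,\dots,z_n$, so $z=0$. Hence any $n$ of the $f_k|_{E_0}$ span $E_0^*$.
\end{proof}

\subsection{Delivery Phase}
A \emph{slot} serves one user from each cache in some set $S$. The user of cache $j\in S$ is assigned a symbol $v_j$ lying in $U_l$ for every $l\in S\setminus\{j\}$. The server sends the sum of the requested files, each evaluated at its symbol. Every user can subtract the other terms, and so learns its own.

\begin{lemma}\label{lem:main}
Let $2\le m\le\Lambda$. Let $L'_1\ge\dots\ge L'_m>0$ be rational, with $L'_r=L_r$ for $r<m$ and $L'_m\ge\sum_{k\ge m}L_k$, and let $K'_r$ be their partial sums. For rational $\gamma$ and $T\ge L_1\mu$, put
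\[
\delta_r=\frac{K'_r\mu-(r-1)T}{L'_r},\qquad r\in[m].
\]
If $\delta_m\ge0$ and $\sum_r\delta_r\le1$, then $T$ is achievable.
\end{lemma}
\begin{proof}
Suppose first that only the caches in $[m]$ have requests, and that cache $r$ requests $L'_r$ files. A fraction of a file means that fraction of the copies of each block. We drop the primes until the last step.

Let $a_k=T-L_k\mu$, so that $0\le a_1\le\dots\le a_m$, and let $A_r=a_1+\dots+a_r$. Then
\begin{equation}\label{eq:delta}
\delta_r=\frac{T-A_r}{L_r}=\mu-\frac{A_{r-1}}{L_r}.
\end{equation}
Since $A_m\le T$, we have $0\le\delta_r\le\mu$ for all $r$.

\emph{Step 1: placement.} By \eqref{eq:delta},
\[
L_{r+1}(\delta_r-\delta_{r+1})=a_r+(L_r-L_{r+1})(\mu-\delta_r),
\]
and the right side lies in $[a_r,a_{r+1}]$. Thus $\delta$ is non-increasing, and
\[
\delta_r-\delta_{r+1}\le\frac{a_{r+1}}{L_{r+1}}\le\frac{a_{r+1}}{L_{r+2}}\le\delta_{r+1}-\delta_{r+2}.
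\]
So $i\mapsto\delta_{m-i}$ is nonnegative, non-decreasing and concave. Hence there are $w_0,\dots,w_{m-1}\ge0$ with
\begin{equation}\label{eq:w}
\delta_r=w_0+\sum_{n=1}^{m-1}w_n\min\{n,m-r\}.
\end{equation}
Give $\mathsf H_m$ weight $w_0$ and $\mathsf R_{m,n}$ weight $w_n$. By Lemma~\ref{lem:blocks}, these blocks occupy a fraction $\sum_r\delta_r\le1$ of each file, and every cache misses a fraction $\delta_1=\mu$. The rest of each file is stored in all caches. This placement does not depend on the association.

\emph{Step 2: slots.} For each $k\in[m]$, spend time $a_k$ on slots that serve $[m]\setminus\{k\}$. Spend the remaining time $T-A_m$ on slots that serve all of $[m]$. Cache $j$ is then served for time $T-a_j=L_j\mu$, which is exactly the amount it lacks.

\emph{Step 3: assigning symbols.} Fix a cache $j$. A symbol $f_j$ may use any slot that serves $j$, and a symbol $\beta_{jk}$ may use any slot that omits $k$. Each requested copy of $\mathsf R_{m,n}$ must choose $n$ distinct indices $k\ne j$, and index $k$ has capacity $a_k$. By the max-flow min-cut theorem, this is possible if every $J\subseteq[m]\setminus\{j\}$, with $i=|J|$, satisfies
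\begin{equation}\label{eq:hall}
\sum_{k\in J}a_k\ge L_j\sum_{n\ge1}w_n\big(n-(m-1-i)\big)^+=L_j(\mu-\delta_{i+1}).
\end{equation}
The equality here is \eqref{eq:w}. If $j>i$, then
\[
\sum_{k\in J}a_k\ge A_i=L_{i+1}(\mu-\delta_{i+1})\ge L_j(\mu-\delta_{i+1}).
\]
If $j\le i$, then
\[
L_j\mu-\sum_{k\in J}a_k=T-\!\!\sum_{k\in J\cup\{j\}}\!\!a_k\le T-A_{i+1}\le L_j\delta_{i+1}.
\]
So \eqref{eq:hall} holds. The positions of cache $j$ that are still free total $L_jw_0$, and they receive the symbols $f_j$. By Lemma~\ref{lem:blocks}, every user decodes.

\emph{Step 4: light caches.} Now return to the true profile. Split the requests of the caches in $[m-1]$ into portions of relative size $L_k/L'_m$, one for each $k\ge m$. Serve portion $k$ together with cache $k$, by a copy of the above schedule scaled by $L_k/L'_m$, with $k$ in the role of $m$. This is allowed because Lemma~\ref{lem:blocks} holds for every set $S$. Any remaining portion is served with dummy requests at cache $m$. The durations add up to $T$.
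\end{proof}

\begin{lemma}\label{lem:steep}
If $2\le m\le\Lambda$ and $L_{m-1}\ge\sum_{k\ge m}L_k$, then $T_c$ is achievable at $\gamma=1/m$.
\end{lemma}
\begin{proof}
Use $\mathsf A_m$. For each $j<m$, the hypothesis gives $\sum_{k>j}L_k\le(m-j)L_j$. List the users of the caches $k>j$ cache by cache, and deal them cyclically to the $L_j$ users of cache $j$, which we call hosts. Each host gets at most $m-j$ partners. They come from distinct caches, because $L_k\le L_j$.

One slot delivers $e_k$ to a host and $e_j$ to its partner from cache $k$. Further unicast slots bring each host to exactly $m-j$ distinct symbols $e_l$ with $l>j$.

Every user of a cache $k$ now has $m-1$ distinct symbols $e_l$ with $l\ne k$, and these span $V/U_k$. The delay is $\sum_{j<m}L_j(m-j)/m=T_c$.
\end{proof}

\subsection{Achievability in Theorem~\ref{thm:exact}}
The function $T_c$ is piecewise linear, with corners among $0$ and $1/m$, $m\in[\Lambda]$. It is trivially achievable at $\gamma=0$ and at $\gamma=1$.

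\emph{Case (b).} Lemma~\ref{lem:steep} applies at all the other corners.

\emph{Case (c).} For $\gamma\le1/\Lambda$, use Lemma~\ref{lem:steep} with $m=\Lambda$. For the upper range, use $\mathsf H_m$ with $m=\lceil K/L_1\rceil$, so that $\mu=1/m$. Deal all users, cache by cache, cyclically into $L_1$ slots. Each slot holds at most $m$ users, from distinct caches. By Lemma~\ref{lem:blocks}(i), the delay $L_1/m=L_1\mu$ is achievable. Memory sharing with $\gamma=1$ covers the rest of the range.

\emph{Case (d).} If $K_n=K$, apply Lemma~\ref{lem:main} with $m=n$, $L'_n=L_n$ and $T=T_n$. If $K_n<K$, apply it with $m=n+1$, $T=T_n$ and $L'_m=nT_n/\mu-K_n$. By hypothesis $K-K_n\le L'_m\le L_n$, and this choice gives $\delta_m=0$. In both cases $\sum_r\delta_r=1$ by \eqref{eq:Tn}.

\emph{Case (a).} If (b) does not apply, then exactly three caches are occupied and $K>2L_1$. The ratio $T_3/\mu$ decreases in $\gamma$. Let it equal $K/2$ at $\gamma_1$ and $L_1$ at $\gamma_2>\gamma_1$.

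Case (d) achieves $T_3$ on $[\gamma_1,\gamma_2]$, and memory sharing achieves $L_1\mu$ on $[\gamma_2,1]$. At $\gamma_1$ the third term of \eqref{eq:Tn} vanishes. Hence there $T_3=L_1\mu+L_2(1-2\gamma)$, and
\[
\frac1{1-\gamma_1}=1+\frac{L_1+L_2-L_3}{2L_2}\in\Big[\frac32,2\Big).
\]
So $\gamma_1\in[\frac13,\frac12)$, and $T_3=T_c$ at $\gamma_1$. Lemma~\ref{lem:steep} achieves $T_c$ at $\gamma=\frac13$. Since $T_c$ is linear on $[0,\frac13]$ and on $[\frac13,\gamma_1]$, the proof is complete. \qed

\subsection{Proof of Theorem~\ref{thm:strict}}
Recall that $T^*\le T_u$ and that $T^*$ is convex. A strict gain at one point of a closed segment of $T_u$ therefore gives a strict gain on the whole open segment.

\emph{Part (ii).} On this segment,
\[
T_u=L_1\mu+L_2(\Lambda\mu-1)\Big/\binom\Lambda2 .
\]
If $K\le(\Lambda-1)L_1$, the scheme of case (c) achieves $L_1\mu$ at $\mu=1/(\Lambda-1)$. Otherwise, apply Lemma~\ref{lem:main} with $m=\Lambda$, $L'_m=L_\Lambda$, and $\mu$ slightly above $1/\Lambda$. There are two possibilities.

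If $L_{\Lambda-1}<L_1$, take $T=L_1\mu$. By \eqref{eq:delta}, $\delta_\Lambda/\mu$ is a constant in $(0,1)$, and every $\delta_r$ is at most $\mu$. So $\sum_r\delta_r\le1$ for $\mu$ close to $1/\Lambda$.

If $L_1=L_{\Lambda-1}>L_\Lambda$, take $T=L_1\mu+a$, where
\[
a=\frac{\Lambda\mu-1}{\binom{\Lambda-1}2/L_1+(\Lambda-1)/L_\Lambda}<\frac{L_2(\Lambda\mu-1)}{\binom\Lambda2}.
\]
Then $\sum_r\delta_r=1$, and $\delta_\Lambda\ge0$ for $\mu$ close to $1/\Lambda$.

\emph{Part (i).} For $\Lambda=3$ this follows from (ii). For $\Lambda\ge4$ it suffices to gain at each $\gamma=t/\Lambda$ with $2\le t\le\Lambda-2$.

On a fraction $1-\epsilon$ of each file, use the scheme of \cite{PUE}. In round $i$, for each $(t+1)$-set $Q$ of caches, it adds one subfile for each $\lambda\in Q$ with $L_\lambda\ge i$. That subfile is stored by the caches in $Q\setminus\{\lambda\}$. On the remaining fraction $\epsilon$, use a mixture of the blocks $\mathsf A_m$, $m\in\{\lfloor1/\gamma\rfloor,\lceil1/\gamma\rceil\}$, with cache fraction $\gamma$. Note that $m-1\le\Lambda-t$, because $\Lambda/t\le\Lambda-t+1$.

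In a block $\mathsf A_m$, send $e_{k+1},\dots,e_m$ by unicast to each user of each cache $k<m$. Since $T_c$ is linear between the two values of $1/m$, this costs $\epsilon T_c$ in total.

A user of cache $k$ still needs $e_j$ for each $j<\min\{k,m\}$. For such $j$ we have $j\le\Lambda-t$, so there is a $(t+1)$-set $Q\ni k$ with $\min Q=j$. The loads are distinct, so in round $L_j$ the transmission for $Q$ consists of a single subfile. This subfile is intended for cache $j$ and is stored at cache $k$. The symbol $e_j$ is stored at cache $j$, so it can be added to that transmission at no cost. All the added symbols have total size at most $\epsilon K$, and they fit once $\epsilon$ is small.

The delay is thus $(1-\epsilon)T_u+\epsilon T_c$. By the union bound, $(1-r\gamma)^+\le\binom{\Lambda-r}t/\binom\Lambda t$. The inequality is strict for $r=2$, since $2\le t\le\Lambda-2$. As $L_2>0$, we conclude that $T_c<T_u$. \qed

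\subsection{Example for $\Lambda=3$, $\Lc=(3,2,2)$ and $\gamma=3/7$}
Here $T_c=T_3=2$ and $(\delta_1,\delta_2,\delta_3)=(\frac47,\frac37,0)$, so that $w_1=\frac27$ and $w_2=\frac17$. In suitable coordinates, each file has seven parts $x_1,x_2,x_3,y,z,y',z'$, and the three caches store
\[
(x_1,y,y'),\qquad(x_2,z,z'),\qquad(x_3,y+z,y'+z').
\]
Each user of cache $1$ is sent $x_2$ and $z$, which cache $2$ holds, and $x_3$ and $y'+z'$, which cache $3$ holds. Each user of caches $2$ and $3$ is sent $x_1,y,y'$, which cache $1$ holds. In addition, the users of cache $2$ are sent $x_3$, and those of cache $3$ are sent $x_2$.

These symbols pair up into six slots for caches $\{1,2\}$, six for $\{1,3\}$ and two for $\{2,3\}$. The delay is $14/7=2$, against $T_u=46/21$. Any two of $y,z,y+z$ determine the third, so the same placement works whichever cache turns out to be the busiest.

\section{Shannon-Type Bounds for the Uniform Profile}\label{sec:shannon}
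We prove Theorem~\ref{thm:shannon} by constructing a set function that satisfies \eqref{eq:sh}. Fix $0<\gamma<1/2$.

\subsection{An Auxiliary Function}
For parameters $\theta,\epsilon>0$ and for $\tau\in[0,1]$, put
\begin{gather*}
\phi(\tau)=\frac1{1+\theta}-\frac1{\tau+\theta},\qquad\psi(\tau)=2\int_0^1z\,\phi(z\tau)\,dz,\\
p=\tau(\mu+\epsilon\phi),\qquad q=\frac{(\mu+\epsilon\phi)^2}{\gamma-\epsilon\psi},\qquad\sigma=\frac pq .
\end{gather*}
Then $p(1)=\mu$ and $\big(p^2/(2q)\big)'=\tau-p$.

Let $\rho=p'(1)+q(1)$. At $\epsilon=0$ we have $\rho=\mu/\gamma$ and
\[
\partial_\epsilon\rho=\phi'(1)+(\mu/\gamma)^2\psi(1).
\]
As $\theta\to0$, this derivative tends to $1-(\mu/\gamma)^2$, which is negative because $\gamma<1/2$. Fix $\theta$ so that it is negative.

Let $\kappa=\mu-\gamma^2\in(0,1)$, so that $1-\kappa<\gamma/\mu<(1-\kappa)/\kappa$. At $\epsilon=0$, the function $q$ is constant, $\sigma'=p'/q=\gamma/\mu$, and
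\[
\partial_\epsilon q=(2\mu/\gamma)\phi+(\mu/\gamma)^2\psi .
\]
The first three derivatives of both $\phi$ and $\psi$ have signs $+,-,+$ on $[0,1]$. Also $p''=2\epsilon\theta/(\tau+\theta)^3$. By compactness, we can fix $\epsilon>0$ so small that $\rho<\mu/\gamma$ and, on $[0,1]$,
\begin{equation}\label{eq:signs}
\begin{gathered}
p''>0>p''',\qquad q'>0>q'',\qquad q'''>0,\\
\sigma'\ge1-\kappa,\qquad p'/q\le(1-\kappa)/\kappa .
\end{gathered}
\end{equation}

On $\Omega=\{(s,\tau):0\le s<\sigma(\tau)\}$, define
\begin{align*}
g_j&=\kappa^{j-1}(p-qs)\qquad(j=1,2,\dots),\\
g_0&=g_1+\partial_\tau\frac{(p-qs)^2}{2q}=\tau-(p'+q)s+\frac{q's^2}2 .
\end{align*}
For $s\ge\sigma(\tau)$ put $g_j=0$. These functions are continuous. Finally, let $G(j,s,x)=g_j(s,1-x)$.

\begin{lemma}\label{lem:G}
The function $G$ is non-increasing in each argument. Whenever the arguments lie in its domain,
\begin{equation}\label{eq:dc}
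G(\xi+\eta+\eta')+G(\xi)\ge G(\xi+\eta)+G(\xi+\eta')
\end{equation}
for all nonnegative vectors $\eta,\eta'$, and
\begin{multline}\label{eq:dec}
G(j+1,s+c,x+c')+G(j,s,x)\\
\ge G(j+1,s,x)+G(j,s+c,x)
\end{multline}
for all $0\le c'\le c$.
\end{lemma}
\begin{proof}
Let $u_j=\partial_\tau g_j$ and $v_j=-\partial_sg_j$ on $\Omega$, and let both be zero elsewhere. On $\Omega$,
\begin{gather*}
u_1=p'-q's\ge q\sigma'>0,\qquad v_1=q,\\
u_0=1-(p''+q')s+q''s^2/2,\qquad v_0=u_1+v_1 .
\end{gather*}
By \eqref{eq:signs}, all $u_j$ and $v_j$ are non-increasing in $s$ and non-decreasing in $\tau$ on $\Omega$.

The difference $w=g_0-g_1$ vanishes at $s=\sigma(\tau)$ and satisfies $\partial_sw=-u_1$. Hence $u_0-u_1=\partial_\tau w$ is non-increasing in $s$ and tends to $\sigma'u_1>0$ at $s=\sigma(\tau)$. So $u_0\ge u_1$. Thus $u_j$ and $v_j$ are nonnegative and non-increasing in $j$. Since $\sigma$ is increasing, their monotonicity in $s$ and $\tau$ extends beyond $\Omega$. Moreover,
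\[
g_0-g_1=\int_s^\sigma u_1\,ds'\ge\sigma'g_1\ge(1-\kappa)g_1=g_1-g_2 ,
\]
so $g_j$ is non-increasing and convex in $j$. This proves \eqref{eq:dc} for axis-parallel $\eta,\eta'$, and the general case follows by telescoping.

Next, $v_j-v_{j+1}\ge u_{j+1}$ for all $j$. For $j=0$ this is an equality, and for $j\ge1$ it follows from $(1-\kappa)q\ge\kappa p'$. Integrating over $[s,s+c]$ and using monotonicity, we get
\begin{align*}
\int_s^{s+c}(v_j-v_{j+1})\,ds'&\ge c\,u_{j+1}(s+c,\tau)\\
&\ge g_{j+1}(s+c,\tau)-g_{j+1}(s+c,\tau-c').
\end{align*}
This is \eqref{eq:dec}.
\end{proof}

\subsection{The Set Function}
Let $\mathcal V$ be a set of files, caches and messages. Let $C(\mathcal V)$ consist of its files, together with every file requested at one of its caches in one of its messages. If $\mathcal V$ has $j$ caches and $b$ messages, put
\[
\xi(\mathcal V)=\Big(j,\frac{bL_1}N,\frac{|C(\mathcal V)|}N\Big),\quad h(\mathcal V)=N\big(1-G(\xi(\mathcal V))\big).
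\]
This function is monotone. It satisfies \eqref{eq:sh} with $T=L_1\rho$, because
\begin{gather*}
g_0(0,\tau)=\tau,\qquad g_j(s,0)=0,\\
g_1(0,1)=\mu,\qquad 1-g_0(s,1)\le\rho s,
\end{gather*}
and because adding a decodable file does not change $\xi$.

For submodularity, take distinct symbols $e,e'\notin\mathcal V$. Let $\xi=\xi(\mathcal V)$ and $\eta=\xi(\mathcal V+e)-\xi$. Let $\eta'$ equal $\xi(\mathcal V+e')-\xi$, except that its last coordinate counts only files outside $C(\mathcal V+e)$. Since $G$ is non-increasing, it suffices to show that
\begin{equation}\label{eq:goal}
G(\xi(\mathcal V+e+e'))+G(\xi)\ge G(\xi+\eta)+G(\xi+\eta').
\end{equation}
Unless one of $e,e'$ is a cache and the other a message, we have $\xi(\mathcal V+e+e')=\xi+\eta+\eta'$, and \eqref{eq:goal} is \eqref{eq:dc}.

In the remaining case, let $e$ be the cache. Write $\xi=(j,s,x)$, $\eta=(1,0,\alpha)$ and $\eta'=(0,c,\alpha')$, where $c=L_1/N$, and put $y=x+\alpha+\alpha'$. The pair $(e,e')$ adds at most $L_1$ further files. So $\xi(\mathcal V+e+e')=(j+1,s+c,y+c')$ with $c'\le c$. By \eqref{eq:dec}, the value of $G$ at this point is at least
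\[
G(j+1,s,y)+G(j,s+c,y)-G(j,s,y).
\]
By \eqref{eq:dc},
\begin{align*}
G(j+1,s,y)-G(\xi+\eta)&\ge G(j,s,y)-G(j,s,x+\alpha),\\
G(j,s+c,y)-G(\xi+\eta')&\ge G(j,s,x+\alpha)-G(\xi).
\end{align*}
Adding these three relations gives \eqref{eq:goal}. \qed

\section{Conclusions and Final Remarks}\label{sec:concl}
The uncoded-prefetching tradeoff \eqref{eq:Tu} is not the information-theoretic limit of shared-cache networks. Part of the delay that it attributes to unequal loads can be removed by coding within each file, without any knowledge of the association. We have determined the true limit at all memory sizes for three occupied caches and for steeply decreasing profiles, and on explicit memory ranges for other profiles.

We have not determined $T^*$ for all profiles with four or more occupied caches. In particular, the uniform profile with $\gamma<1/2$ remains open. For many caches, Theorem~\ref{thm:shannon} leaves two possibilities: either coded placement helps there as well, even as $N\to\infty$, or the optimality of uncoded prefetching can be proved only with non-Shannon arguments.

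\end{document}
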